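\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}

\title{\bf The critical Choquard equation on bounded domains:\\ solutions for every positive parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for
$$
-\Delta u=\left(\int_{\Omega}\frac{|u(y)|^{p}}{|x-y|^{\mu}}dy\right)|u|^{p-2}u+\lambda u,
\qquad p=\frac{2N-\mu}{N-2},
$$
in a bounded Lipschitz domain $\Omega\subset\R^N$. For every $\mu\in(0,N)$ and every $\lambda>0$, eigenvalues included, we find a nontrivial solution in two cases. In the first, $N\geq5$ and $\Omega$ is arbitrary. In the second, $N=3,4$ and $\Omega$ is invariant under one rotation, of sufficiently large even order, about an axis that meets $\Omega$. On solids of revolution in dimensions three and four we obtain infinitely many sign-changing solutions. In particular, the Choquard analogue of Brezis' question on the three-dimensional ball has an affirmative answer for all $\mu\in(0,3)$.
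\end{abstract}

\section{Introduction and main results}

The solvability of
\begin{equation}\label{local}
-\Delta u=|u|^{2^*-2}u+\lambda u\quad\mbox{in }\Omega,\qquad u\in H_0^1(\Omega),\qquad 2^*=\frac{2N}{N-2},
\end{equation}
depends strongly on the dimension. Let $\lambda_1$ be the first Dirichlet eigenvalue. Brezis and Nirenberg \cite{BN} found positive solutions for all $\lambda\in(0,\lambda_1)$ when $N\geq4$, and showed that on a ball of $\R^3$ they exist only for $\lambda\in(\lambda_1/4,\lambda_1)$. Nontrivial solutions exist for all $\lambda>0$ if $N\geq5$, and for $\lambda>0$ outside the spectrum if $N=4$ \cite{CFP,GR}; see \cite{HLWW} for the difficulties at eigenvalues in dimension four. There are infinitely many solutions if $N\geq7$ \cite{DS}, and also if $N\geq4$ and $\Omega$ has rotational symmetry \cite{FJ}. Brezis \cite{B} asked whether \eqref{local} has a nontrivial solution on the three-dimensional ball for $0<\lambda\leq\lambda_1/4$. Sun, Wei and Yang \cite{SWY} answered this by gluing nondegenerate sign-changing solutions of the Yamabe equation, and a simpler construction for small $\lambda$ is given in \cite{FMNP}.

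This paper concerns the nonlocal problem
\begin{equation}\label{CCE}
\left\{\begin{array}{l}
\displaystyle-\Delta u=\left(\int_{\Omega}\frac{|u(y)|^{p}}{|x-y|^{\mu}}dy\right)|u|^{p-2}u+\lambda u\quad\mbox{in }\Omega,\\[2mm]
u\in H_0^1(\Omega),
\end{array}\right.
\qquad p=2^*_\mu=\frac{2N-\mu}{N-2}.
\end{equation}
Here and below $N\geq3$, $0<\mu<N$, and $\Omega\subset\R^N$ is a bounded domain with Lipschitz boundary. The exponent $p$ is critical because of the following inequality.

\begin{Prop}[Hardy--Littlewood--Sobolev, see \cite{LL}]\label{HLS}
For real $f\in L^{2N/(2N-\mu)}(\R^N)$,
$$
0\leq\int_{\R^N}\int_{\R^N}\frac{f(x)f(y)}{|x-y|^\mu}dxdy\leq C(N,\mu)|f|^2_{2N/(2N-\mu)}.
$$
\end{Prop}

Gao and Yang \cite[Theorem 1.4]{GY} obtained a nontrivial solution of \eqref{CCE} for $\lambda>0$ under two restrictions: $\lambda$ is not an eigenvalue and, if $N=3$, $\lambda$ exceeds a threshold $\lambda_*$. They also excluded nontrivial solutions for $\lambda<0$ on smooth strictly star-shaped domains \cite[Theorem 1.5]{GY}. In dimension three, Chen and Wang \cite{CW} later constructed solutions that blow up as $\lambda$ approaches a positive threshold, and J. Gao \cite{G} related least energy solutions to the sign of the Robin function. These results give no solution when $N=3$ and $\lambda$ is small. For a related system, in which the kernel is the Dirichlet Green function, the three-dimensional and resonant cases were studied in \cite{ADV}.

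Our aim is to remove both restrictions on $\lambda$. Write $x=(r\cos\theta,r\sin\theta,z)$ with $z\in\R^{N-2}$. We call $\ca=\{r=0\}$ the axis, and denote by $g_n$ the rotation $\theta\mapsto\theta+\pi/n$. Functions on $\Omega$ are extended by zero, $|\cdot|_s$ is the $L^s$ norm, and $\|u\|=|\nabla u|_2$. For $1<q\leq p$ set
$$
Q(u)=\|u\|^2-\lambda|u|_2^2,\qquad
D_q(u)=\iint\frac{|u(x)|^q|u(y)|^q}{|x-y|^\mu}dxdy,\qquad
J_q(u)=\frac12Q(u)-\frac1{2q}D_q(u).
$$
The weak solutions of \eqref{CCE} are the critical points of $J_p$ on $H_0^1(\Omega)$. We prove two theorems.

\begin{thm}\label{EXS}
Let $0<\mu<N$.\\
(i) If $N\geq5$, then \eqref{CCE} has a nontrivial solution for every $\lambda>0$.\\
(ii) If $N=3$ or $N=4$, there is an integer $n_0$, depending only on $N$ and $\mu$, with the following property. Suppose that $\Omega\cap\ca\neq\emptyset$ and that $g_n\Omega=\Omega$ for some $n\geq n_0$. Then, for every $\lambda>0$, problem \eqref{CCE} has a nontrivial solution with $u\circ g_n=-u$.
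\end{thm}

\begin{thm}\label{MUL}
Let $N=3$ or $N=4$, let $0<\mu<N$, and let $\Omega$ be invariant under all rotations about $\ca$. Then \eqref{CCE} has infinitely many sign-changing solutions for every $\lambda>0$. More precisely, for all large $n$ there is a solution $u_n$ with $u_n\circ g_n=-u_n$ and
$$
c\,n^{\frac{2p}{N(p-1)}}\leq J_p(u_n)\leq Cn,
$$
where $c,C>0$ depend only on $N$ and $\mu$.
\end{thm}

Thus, on a ball of any dimension $N\geq3$ and for every $\mu\in(0,N)$, problem \eqref{CCE} has a nontrivial solution for all $\lambda>0$ and, by \cite{GY}, for no $\lambda<0$.

\begin{Rem}
One would like to have Theorem \ref{EXS}(ii) without symmetry, and we do not prove this. The threshold in dimension three, and the exclusion of eigenvalues in dimensions three and four, are removed here only for the domains described above.
\end{Rem}

The proof for $N=3,4$ uses no classification or nondegeneracy of entire solutions. It compares two growth rates. Among functions with $u\circ g_n=-u$, a thin solid torus carries a $k$-dimensional space on which the energy per sector is at most $Ck^{1-\frac{N-\mu}{(N-1)(p-1)}}$. In contrast, solutions of Morse index $k$ that live on scales much smaller than their distance to the axis need energy at least $ck^{1-\frac{N-\mu}{N(p-1)}}$ per sector. Since $\mu<N$, a large fixed $k$ leaves only concentration on the axis to be excluded. For large $n$ this is done by a local Poho\v{z}aev inequality, and it is there that $\lambda>0$ is needed. The two rates agree in the local limit $\mu=N$, so the argument does not apply to \eqref{local}.

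Several tools are borrowed. Symmetries of this kind go back to Fortunato and Jannelli \cite{FJ}. Combining Morse indices with eigenvalue counting is due to Bahri and Lions \cite{BL} and Tanaka \cite{T}; minimax growth and Morse indices for the critical Choquard equation on the sphere are studied by Chen and Zhang \cite{CZ}. Subcritical approximation, with a Poho\v{z}aev identity on an annulus free of concentration, comes from Devillanova and Solimini \cite{DS}. The attraction between bumps of opposite signs caused by the Riesz term was exploited by Ghimenti and Van Schaftingen \cite{GS}. For $N\geq5$ we truncate eigenfunctions as Gazzola and Ruf \cite{GR} do, but at a boundary point.

Section 2 collects the quoted results and three lemmas. Sections 3 and 4 prove the two parts of Theorem \ref{EXS}, and Section 5 proves Theorem \ref{MUL}. From now on $\lambda>0$. The letters $c,C,C_1,C_2,\dots$ denote positive constants that depend only on $N$ and $\mu$. The letter $K$ denotes constants that may also depend on $\Omega$, $\lambda$ and $n$.

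\section{Preliminary results}

For a finite-dimensional subspace $F\neq\{0\}$ of $H_0^1(\Omega)$, maximizing along rays gives
\begin{equation}\label{ray}
\max_FJ_q=\frac{q-1}{2q}\Lambda_q(F),\qquad
\Lambda_q(F):=\max_{u\in F\setminus\{0\}}\left(\frac{Q(u)_+^{\,q}}{D_q(u)}\right)^{\frac1{q-1}}.
\end{equation}
Let $S_{H,L}$ be the infimum of $\|u\|^2/D_p(u)^{1/p}$ over $D^{1,2}(\R^N)\setminus\{0\}$, and put $\beta=\frac{p-1}{2p}S_{H,L}^{p/(p-1)}$.

\begin{Prop}[{\cite[Lemmas 1.2, 2.2 and 2.5]{GY}}]\label{known}
(i) A positive multiple $U$ of $(1+|x|^2)^{-(N-2)/2}$ satisfies $-\Delta U=(|x|^{-\mu}*U^p)U^{p-1}$ and $\|U\|^2=D_p(U)=S_{H,L}^{p/(p-1)}$.\\
(ii) If $u_j$ is bounded in $L^{2^*}$ and $u_j\to u$ a.e., then $D_p(u_j)-D_p(u_j-u)\to D_p(u)$.\\
(iii) $J_p$ satisfies the Palais--Smale condition at every level below $\beta$.
\end{Prop}

In the next two statements $H$ is an infinite-dimensional separable Hilbert space, $I:H\to\R$ is even with $I(0)=0$, and $I(u)\to-\infty$ as $\|u\|\to\infty$ in each finite-dimensional subspace.

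\begin{Prop}[{\cite[Theorem 2.4]{BBF}}]\label{link}
Let $I\in C^1$ satisfy the Palais--Smale condition at all levels in $(0,b)$. Let $E,F$ be closed subspaces with $\operatorname{codim}E<\dim F<\infty$. Suppose that $\max_FI<b$, and that $I$ has a positive infimum on some sphere of $E$ centred at $0$. Then $I$ has a critical value in $(0,b)$.
\end{Prop}

\begin{Prop}[{\cite[Theorem B]{T}}]\label{Tan}
Let $I\in C^2$, and let the map $u\mapsto u-\nabla I(u)$ be compact. Let $E_1\subset E_2\subset\cdots$ be subspaces with $\dim E_m=m$ and dense union. Assume that a sequence $(u_j)$ on which $I$ is bounded above is relatively compact in each of the following cases:
\begin{itemize}
\item $I'(u_j)\to0$;
\item $u_j\in E_m$ for a fixed $m$, and $(I|_{E_m})'(u_j)\to0$;
\item $u_j\in E_j$ and $\|(I|_{E_j})'(u_j)\|\to0$.
\end{itemize}
Then for every $k$ there is a critical point $u$ such that $I(u)\leq\max_{E_k}I$ and $I''(u)\leq0$ on a subspace of dimension $k$.
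\end{Prop}

\begin{Prop}[{Cwikel--Lieb--Rozenblum, see \cite[Theorem XIII.12]{RS}}]\label{CLR}
Let $0\leq W\in L^{N/2}(\R^N)$. A subspace of $H^1(\R^N)$ on which $\|\va\|^2\leq\int W\va^2$ has dimension at most $C\int W^{N/2}$.
\end{Prop}

When $2<q\leq p$ and $q$ is clear from the context, we write
$$
\Phi_u=|x|^{-\mu}*|u|^q,\qquad V_u=\Phi_u|u|^{q-2}.
$$
A critical point of $J_q$ then solves $-\Delta u=\lambda u+V_uu$.

\begin{lem}\label{pot}
Let $2<q\leq p$ and $u\in L^{2^*}(\Omega)$. Then
$$
|\Phi_u|_{2N/\mu}\leq CD_q(u)^{1/2},\qquad
\int V_u^{N/2}\leq C|\Omega|^{\frac{(N-2)(p-q)}{2q}}D_q(u)^{\frac{N(q-1)}{2q}}.
$$
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality for the nonnegative form in Proposition \ref{HLS} gives $\int\Phi_uf\leq CD_q(u)^{1/2}|f|_{2N/(2N-\mu)}$. The first estimate follows by duality. For the second, write $V_u=(\Phi_u|u|^q)^{\frac{q-2}q}\,\Phi_u^{\frac2q}\,1_\Omega$ and apply H\"older's inequality with
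$$
\frac2N=\frac{q-2}q+\frac2q\cdot\frac\mu{2N}+\frac{(N-2)(p-q)}{Nq}.
$$
\end{proof}

For $n\geq2$ consider the sectors $\Sigma=\{0<\theta<\pi/n\}$ and $\Sigma^*=\{-\pi/n<\theta<2\pi/n\}$. Let $\zeta=\zeta(\theta)$ equal $1$ on $\Sigma$, vanish outside $\Sigma^*$, and be affine in $\theta$ in between.

\begin{lem}\label{sym}
Let $\va\in H^1(\R^N)$ satisfy $\va\circ g_n=-\va$, and let $W\geq0$ satisfy $W\circ g_n=W$. Then
\begin{equation}\label{Hardy}
n^2\int\frac{\va^2}{r^2}\leq\|\va\|^2,\qquad \|\zeta\va\|^2\leq\frac4n\|\va\|^2,
\end{equation}
\begin{equation}\label{form}
\int W\va^2\leq C\left(\frac1n\int W^{N/2}\right)^{2/N}\|\va\|^2.
\end{equation}
\end{lem}
\begin{proof}
Only odd multiples of $n$ occur as frequencies of $\va$ in $\theta$. This gives the first inequality. Since $|\nabla\zeta|\leq n/(\pi r)$ and $\ca$ has codimension two, $\zeta\va$ belongs to $H^1(\R^N)$. The sector $\Sigma^*$ consists of three of the $2n$ rotated copies of $\Sigma$, so
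$$
\|\zeta\va\|^2\leq2\cdot\frac3{2n}\left(1+\frac1{\pi^2}\right)\|\va\|^2\leq\frac4n\|\va\|^2.
$$
Finally $\int W\va^2=2n\int_\Sigma W(\zeta\va)^2$, and \eqref{form} follows from the H\"older and Sobolev inequalities.
\end{proof}

The last lemma is a local Poho\v{z}aev inequality. The nonlocal interaction across the annulus does not appear in it, because that term has a favourable sign.

\begin{lem}\label{Poh}
Let $a_0\in\overline\Omega$. There are $t_0>0$, $\kappa>2$ and $K>0$ with the following property. If $2<q<p$, if $u$ is a critical point of $J_q$ on $H_0^1(\Omega)$, and if $|a-a_0|<t_0$ and $0<t<t_0$, then
$$
\lambda\int_{B_t(a)}u^2\leq K\ce,\qquad
\ce:=\int_{t\leq|x-a|\leq\kappa t}\left(|\nabla u|^2+\frac{u^2}{t^2}+V_uu^2\right).
$$
\end{lem}
\begin{proof}
Since $\partial\Omega$ is Lipschitz, there are a unit vector $e$ and numbers $L>2$, $t_0\in(0,1)$ such that
$$
x+\tau(Le+\xi)\in\Omega\quad\mbox{whenever }x\in\Omega\cap B_{3t_0}(a_0),\ |\xi|\leq2,\ 0\leq\tau\leq t_0.
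$$
Put $\kappa=2L+1$ and $b=a-Lte$. Choose $\chi\in C_c^\infty(B_{2t}(a))$ with $0\leq\chi\leq1$, $\chi=1$ on $B_t(a)$ and $|\nabla\chi|\leq2/t$. Let $Z(x)=\chi(x)(x-b)$. Then $|DZ|\leq K$, and $DZ=\chi\,\mathrm{Id}$ outside the annulus $A=\{t\leq|x-a|\leq\kappa t\}$.

For small $\tau\geq0$ the diffeomorphism $\mathrm{id}+\tau Z$ maps $\Omega$ into $\Omega$. Hence $u_\tau=u\circ(\mathrm{id}+\tau Z)^{-1}$ lies in $H_0^1(\Omega)$, and $|u_\tau-u|_2=O(\tau)$. Let $s=2Nq/(2N-\mu)\in(2,2^*)$. The functional $D_q$ is $C^2$ on $L^s(\Omega)$, with second derivative bounded on bounded sets. Since $J_q'(u)=0$, Taylor's formula and interpolation give constants $M,M'$, depending on $u$ and $q$, such that
$$
J_q(u_\tau)-J_q(u)\geq\frac12\|u_\tau-u\|^2-M|u_\tau-u|_s^2\geq-M'|u_\tau-u|_2^2=O(\tau^2).
$$
So the right derivative of $J_q(u_\tau)$ at $\tau=0$ is nonnegative. Computing it by a change of variables, we get
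\begin{equation}\label{P1}
0\leq\frac{N-2}2\int\chi|\nabla u|^2-\frac{N\lambda}2\int\chi u^2-\frac Nq\int\chi V_uu^2
+\frac\mu{2q}\iint k(x,y)\frac{|u(x)|^q|u(y)|^q}{|x-y|^\mu}+K\ce,
\end{equation}
where
$$
k(x,y)=\frac{(x-y)\cdot(Z(x)-Z(y))}{|x-y|^2}
=\frac{\chi(x)+\chi(y)}2+\frac{(\chi(x)-\chi(y))(|x-b|^2-|y-b|^2)}{2|x-y|^2}.
$$
The last fraction is bounded by $K$, because $|DZ|\leq K$. It is nonpositive if neither $x$ nor $y$ lies in $A$. Indeed, it vanishes if both points are on the same side of $A$; and if $|x-a|<t$ and $|y-a|>\kappa t$, then $\chi(x)-\chi(y)=1$ and $|x-b|<(L+1)t<|y-b|$. The double integral in \eqref{P1} is therefore at most $\int\chi V_uu^2+K\ce$.

Testing the equation with $\chi u$ gives $\int\chi|\nabla u|^2\leq\lambda\int\chi u^2+\int\chi V_uu^2+K\ce$. Now \eqref{P1} yields
$$
\lambda\int\chi u^2+\frac{N-2}2\left(\frac pq-1\right)\int\chi V_uu^2\leq K\ce,
$$
and the second term on the left is nonnegative.
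\end{proof}

\section{The case $N\geq5$}

Let $Y$ be the span of the Dirichlet eigenfunctions with eigenvalue at most $\lambda$.

\begin{lem}\label{high}
If $N\geq5$, there is a subspace $F\subset H_0^1(\Omega)$ with $\dim F=\dim Y+1$ and $\max_FJ_p<\beta$.
\end{lem}
\begin{proof}
After a translation we may assume that $0\in\partial\Omega$ and $\Omega\subset\{0<x_1<R\}$. Eigenfunctions are bounded, so $|\Delta v|_\infty\leq K\|v\|$ on $Y$. Comparison with $x_1(R-x_1)$ then gives
$$
|v(x)|\leq K\|v\|\,|x|\qquad(v\in Y).
$$
For small $d>0$ take a cut-off function $0\leq\eta\leq1$ with $\eta=0$ on $B_d(0)$, $\eta=1$ outside $B_{2d}(0)$ and $|\nabla\eta|\leq2/d$. Since $Q\leq0$ on $Y$,
$$
Q(\eta v)=Q(v)+\int(1-\eta^2)v(\Delta v+\lambda v)+\int|\nabla\eta|^2v^2\leq Kd^N\|v\|^2.
$$
As $Y$ is finite-dimensional, $D_p(\eta v)\geq K^{-1}\|v\|^{2p}$ for small $d$. Hence $\dim(\eta Y)=\dim Y$ and
\begin{equation}\label{H1}
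J_p(\eta v)\leq Kd^{\frac{Np}{p-1}}\qquad(v\in Y).
\end{equation}

By the Lipschitz condition, $\Omega\cap B_d(0)$ contains a ball $B_{\sigma d}(y_d)$, with $\sigma>0$ independent of $d$. Fix $\psi\in C_c^\infty(B_1(0))$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_{1/2}(0)$. For small $\delta>0$ put $\vr=\sigma d\delta$ and
$$
w(x)=\psi\Big(\frac{x-y_d}{\sigma d}\Big)\,\vr^{-\frac{N-2}2}U\Big(\frac{x-y_d}\vr\Big).
$$
Scaling and the decay of $U$ give $\|w\|^2=\|U\|^2+O(\delta^{N-2})$ and $|w|_2^2\geq c\vr^2$. By Proposition \ref{known}(i), $(|x|^{-\mu}*U^p)U^p=-U\Delta U=CU^{2^*}$, so
$$
D_p(w)\geq D_p(U)-2C\int_{|x|>1/(2\delta)}U^{2^*}=D_p(U)-O(\delta^N).
$$
Thus \eqref{ray} gives
\begin{equation}\label{H2}
\max_{t\in\R}J_p(tw)\leq\beta+K\delta^{N-2}-K^{-1}d^2\delta^2.
\end{equation}

Let $F=\eta Y\oplus\R w$. The supports of $\eta v$ and $w$ are disjoint and the kernel is positive, so $J_p(\eta v+tw)\leq J_p(\eta v)+J_p(tw)$. Take $\delta=\nu d^2$. Since $\delta^{N-2}\leq\delta^3$, \eqref{H1} and \eqref{H2} imply
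$$
\max_FJ_p\leq\beta+(K\nu^3-K^{-1}\nu^2)d^6+Kd^{\frac{Np}{p-1}}.
$$
We have $\frac{Np}{p-1}>6$: this is clear for $N\geq6$, and for $N=5$ it follows from $p<10/3$. Choose first $\nu$ and then $d$ small.
\end{proof}

\noindent{\bf Proof of Theorem \ref{EXS}(i).}
The form $Q$ is coercive on $Y^\perp$, and $D_p(u)\leq C\|u\|^{2p}$. So $J_p$ has a positive infimum on a small sphere of $Y^\perp$. By Lemma \ref{high} and Proposition \ref{known}(iii), Proposition \ref{link} applies with $E=Y^\perp$ and $b=\beta$. \hfill$\Box$

\section{The case $N=3,4$}

In these dimensions
\begin{equation}\label{dim}
\mu<4,\qquad p>2,\qquad 1<\gamma:=\frac{N(p-1)}{2p}<2.
\end{equation}
For integers $2\leq T\leq n$ define the solid torus
$$
\rr=\{1<r<1+T/n,\ z\in(0,T/n)^{N-2}\}.
$$

\begin{lem}\label{ring}
There is a space $X\subset C_c^\infty(\rr)$ of dimension $T^{N-1}$ whose nonzero elements satisfy $w\circ g_n=-w$ and
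$$
\left(\frac{\|w\|^{2p}}{D_p(w)}\right)^{\frac1{p-1}}\leq C_1\,n\,T^{\frac{p+1}{p-1}}.
$$
\end{lem}
\begin{proof}
Divide the $(r,z)$ cross-section of $\rr$ into $T^{N-1}$ cubes of side $1/n$. In each cube place a rescaled copy $\psi_i(r,z)$ of one fixed bump function. Let $X$ be spanned by the functions $\psi_i(r,z)\sin n\theta$. Their supports are disjoint and $1<r<2$, so $\|w\|^2\leq Cn^2|w|_2^2$ on $X$.

Fix $x\in\rr$. The points of $\rr$ whose angle differs from that of $x$ by less than $\pi T/n$ lie within distance $CT/n$ of $x$. By periodicity they carry the fraction $T/n$ of $\int|w|^p$. Using H\"older's inequality and $|\rr|\leq C(T/n)^{N-1}$, we obtain
$$
D_p(w)\geq c\Big(\frac Tn\Big)^{1-\mu}|w|_p^{2p}
\geq c\Big(\frac Tn\Big)^{1-\mu-(N-1)(p-2)}|w|_2^{2p}.
$$
The last exponent equals $-(p+1)$. Hence $D_p(w)\geq c\,T^{-(p+1)}n^{1-p}\|w\|^{2p}$.
\end{proof}

If $g_n\Omega=\Omega$, let $H_n=\{u\in H_0^1(\Omega):u\circ g_n=-u\}$. Let $Y_n$ be the span of the eigenfunctions in $H_n$ with eigenvalue at most $\lambda$. Since $J_q$ is invariant under the isometry $u\mapsto-u\circ g_n$, its critical points on $H_n$ are critical points on $H_0^1(\Omega)$. We shall work under the following condition.
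\begin{itemize}
\item[(H)] $g_n\Omega=\Omega$, and there is a subspace $F\subset H_n$ with
$$
\dim F=\dim Y_n+T^{N-1},\qquad \Lambda_p(F)\leq2C_1\,n\,T^{\frac{p+1}{p-1}}.
$$
\end{itemize}

\begin{lem}\label{Hholds}
If $2\leq T\leq n$, $g_n\Omega=\Omega$ and $\Omega\cap\ca\neq\emptyset$, then {\rm(H)} holds.
\end{lem}
\begin{proof}
We may assume $0\in\Omega$. For $w\in X$ and small $\vr>0$, the function $w^\vr(x)=\vr^{-(N-2)/2}w(x/\vr)$ lies in $H_n$. This scaling preserves $\|\cdot\|$ and $D_p$. As $\vr\to0$, we have $w^\vr\to0$ weakly in $H_n$, in $L^2$ and a.e. For $v\in Y_n$, using Proposition \ref{known}(ii),
$$
Q(v+w^\vr)\to Q(v)+\|w\|^2\leq\|w\|^2,\qquad D_p(v+w^\vr)\to D_p(v)+D_p(w).
$$
By equicontinuity, both limits are uniform on the compact set $\{\|v\|+\|w\|=1\}\subset Y_n\times X$. On this set $D_p(v)+D_p(w)$ has a positive minimum. So for small $\vr$ the space $F=\{v+w^\vr:v\in Y_n,\ w\in X\}$ has the required dimension, and Lemma \ref{ring} gives the bound on $\Lambda_p(F)$.
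\end{proof}

\begin{lem}\label{approx}
Assume {\rm(H)}, and let $q_j\in(2,p)$ tend to $p$. There is a bounded sequence $u_j\in H_n$ such that $J_{q_j}'(u_j)=0$, the form $J_{q_j}''(u_j)$ is nonpositive on a subspace of $H_n$ of dimension $\dim Y_n+T^{N-1}$, and
\begin{equation}\label{energy}
\limsup_{j\to\infty}D_{q_j}(u_j)\leq2C_1\,n\,T^{\frac{p+1}{p-1}}.
\end{equation}
Every weak limit of a subsequence of $(u_j)$ solves \eqref{CCE}.
\end{lem}
\begin{proof}
Fix $q\in(2,p)$. We apply Proposition \ref{Tan} to $J_q$ on $H_n$, with $E_k=F$ for $k=\dim F$. The functional $D_q$ is $C^2$ on $L^s(\Omega)$ with $s=2Nq/(2N-\mu)<2^*$. Hence $J_q$ is $C^2$ and $u\mapsto u-\nabla J_q(u)$ is compact. Since $D_q(u)\geq(\operatorname{diam}\Omega)^{-\mu}|u|_q^{2q}$, we have, uniformly in $q$,
\begin{equation}\label{L2}
|u|_2^2\leq KD_q(u)^{1/q}.
\end{equation}
Along a sequence of any of the three kinds in Proposition \ref{Tan}, $J_q'(u)u=o(1)\|u\|$. Therefore
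$$
\frac{q-1}{2q}D_q(u)=J_q(u)-\frac12J_q'(u)u\leq O(1)+o(1)\|u\|.
$$
Together with \eqref{L2} and $\|u\|^2=\lambda|u|_2^2+D_q(u)+J_q'(u)u$, this shows that the sequence is bounded. Compactness of $u\mapsto u-\nabla J_q(u)$ then makes it relatively compact.

We obtain critical points $u_j$ with the stated property of the second derivative. At a critical point $J_q=\frac{q-1}{2q}D_q$, so $D_{q_j}(u_j)\leq\Lambda_{q_j}(F)\to\Lambda_p(F)$. This is \eqref{energy}. Boundedness follows from \eqref{L2} and $Q(u_j)=D_{q_j}(u_j)$.

Suppose that $u_j\to u$ weakly and a.e. Then $|u_j|^{q_j}\rightharpoonup|u|^p$ in $L^{2N/(2N-\mu)}$, so the Riesz potentials converge weakly in $L^{2N/\mu}$. By Vitali's theorem, $|u_j|^{q_j-2}u_j\to|u|^{p-2}u$ strongly in $L^{2N/(2N-\mu)}$. We can thus pass to the limit in the equation against test functions in $C_c^\infty(\Omega)$.
\end{proof}

It remains to show that the weak limit is not zero. Write $\Phi_j$ and $V_j$ for $\Phi_{u_j}$ and $V_{u_j}$, formed with $q=q_j$. By \eqref{energy} and Lemma \ref{pot}, they are bounded in $L^{2N/\mu}$ and $L^{N/2}$ respectively. Put
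$$
s_j=\frac{4(q_j-2)}{4-\mu},\qquad\mbox{so that}\quad 0<s_j<2^*-2.
$$

\begin{lem}\label{axis}
There is an integer $T=T(N,\mu)\geq2$ with the following property. Let $n\geq T$, assume {\rm(H)}, and suppose that the sequence of Lemma \ref{approx} tends weakly to $0$. Then, along a subsequence, there are $a_j\in\ca$, $\rho_j\to0$ and $\sigma>0$ such that
\begin{equation}\label{mass}
\int_{B_{\rho_j}(a_j)}u_j^2\geq\sigma\rho_j^2.
\end{equation}
\end{lem}
\begin{proof}
Set
$$
M_j=\sup_{a\in\ca,\ \rho>0}\rho^{-\mu/2}\int_{B_\rho(a)}|u_j|^{q_j}.
$$
In Steps 1--3 we assume $M_j\to0$ and derive an upper bound for $T$.

\smallskip
\emph{Step 1: removing $\lambda$ from the second variation.} We have
$$
J_q''(u)[\va,\va]=Q(\va)-(q-1)\int V_u\va^2-q\iint\frac{(|u|^{q-2}u\va)(x)\,(|u|^{q-2}u\va)(y)}{|x-y|^\mu}.
$$
The numerator has absolute value $f(x,y)f(y,x)$, where $f(x,y)=|u(x)|^{q/2-1}|\va(x)||u(y)|^{q/2}$. By the Cauchy--Schwarz inequality the double integral is at most $\int V_u\va^2$. Consequently $Q(\va)\leq2p\int V_j\va^2$ on a subspace of $H_n\cap Y_n^\perp$ of dimension $T^{N-1}$.

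Split an element of this subspace as $\va=\va_1+\va_2$, according to eigenvalues in $(\lambda,2\lambda]$ and in $(2\lambda,\infty)$. For some $\delta>0$ independent of $j$,
$$
\delta\|\va_1\|^2+\frac12\|\va_2\|^2\leq Q(\va)\leq4p\int V_j\va_1^2+4p\int V_j\va_2^2.
$$
Since $u_j\to0$ in measure, so does $V_j$, and hence $V_j\rightharpoonup0$ in $L^{N/2}$. As $\va_1$ ranges over a fixed finite-dimensional space, $4p\int V_j\va_1^2\leq\frac\delta2\|\va_1\|^2$ for large $j$. The map $\va\mapsto\va_2$ is then injective. Its image is a space $G_j\subset H_n$ of dimension $T^{N-1}$ on which
\begin{equation}\label{A1}
\|\va\|^2\leq8p\int V_j\va^2=16pn\int_\Sigma V_j\va^2.
\end{equation}

\emph{Step 2: removing the distant sectors.} Let $v_j=u_j1_{\Sigma^*}$. Take $x\in\Sigma$ at distance $r$ from $\ca$, and let $a$ be its projection on $\ca$. For $y\notin\Sigma^*$ we have $|x-y|\geq r\sin(\pi/n)$, and hence $r+|y-a|\leq K|x-y|$. Therefore
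$$
0\leq\Phi_j(x)-\Phi_{v_j}(x)\leq K\sum_{i\geq0}(2^ir)^{-\mu}\int_{B_{2^ir}(a)}|u_j|^{q_j}\leq KM_j\,r^{-\mu/2}.
$$
For $\va\in H_n$, the inequalities of H\"older and Sobolev and \eqref{Hardy} give
$$
\int r^{-\mu/2}|u_j|^{q_j-2}\va^2\leq\left(\int\frac{\va^2}{r^2}\right)^{\frac\mu4}\left(\int|u_j|^{s_j}\va^2\right)^{1-\frac\mu4}\leq K\|\va\|^2.
$$
Since $n$ is fixed and $M_j\to0$, the contribution of $\Phi_j-\Phi_{v_j}$ to \eqref{A1} can be absorbed on the left. For large $j$ we get $\|\va\|^2\leq32pn\int_\Sigma V_{v_j}\va^2$ on $G_j$. By \eqref{Hardy},
\begin{equation}\label{A2}
\|\zeta\va\|^2\leq128p\int V_{v_j}(\zeta\va)^2\qquad(\va\in G_j).
\end{equation}

\emph{Step 3: counting.} The map $\va\mapsto\zeta\va$ is injective on $H_n$. So \eqref{A2} and Proposition \ref{CLR} give $T^{N-1}\leq C\int V_{v_j}^{N/2}$. Moreover
$$
D_{q_j}(v_j)\leq\int_{\Sigma^*}\Phi_j|u_j|^{q_j}=\frac3{2n}D_{q_j}(u_j).
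$$
Apply Lemma \ref{pot} to $v_j$, use \eqref{energy}, and let $j\to\infty$. The factor $n$ cancels and the power of $|\Omega|$ tends to $1$. We are left with
\begin{equation}\label{A3}
T^{N-1}\leq C_2\,T^{\frac{N(p+1)}{2p}}.
\end{equation}
Now $\frac{N(p+1)}{2p}<N-1$ is equivalent to $p>\frac N{N-2}$, that is, to $\mu<N$. We may therefore fix $T=T(N,\mu)\geq2$ for which \eqref{A3} is false.

\smallskip
\emph{Step 4: conclusion.} With this $T$, the numbers $M_j$ do not tend to $0$. Along a subsequence there are $\sigma'>0$ and balls $B_j=B_{\rho_j}(a_j)$ with $a_j\in\ca$ and $\int_{B_j}|u_j|^{q_j}\geq\sigma'\rho_j^{\mu/2}$. Since $p<2^*$, we have $\int|u_j|^{q_j}\to0$, and so $\rho_j\to0$. Finally,
$$
\int_{B_j}|u_j|^{q_j}\leq\left(\int_{B_j}u_j^2\right)^{\frac\mu4}\left(\int|u_j|^{2+s_j}\right)^{1-\frac\mu4}\leq K\left(\int_{B_j}u_j^2\right)^{\frac\mu4},
$$
which gives \eqref{mass}.
\end{proof}

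From now on $T$ is the integer of Lemma \ref{axis}.

\begin{Prop}\label{main}
There is $n_0=n_0(N,\mu)\geq T$ such that, if $n\geq n_0$ and {\rm(H)} holds, then \eqref{CCE} has a solution $u\in H_n\setminus\{0\}$ with $D_p(u)\leq Cn$.
\end{Prop}
\begin{proof}
Take the sequence of Lemma \ref{approx}. By Lemma \ref{pot} and \eqref{energy}, $\int V_j^{N/2}\leq C_3n^\gamma$ for large $j$. Choose $c_0>0$ so small that $\int W^{N/2}\leq c_0n$ implies $\int W\va^2\leq\frac14\|\va\|^2$ in \eqref{form}. Put
$$
m=\lceil C_3n^{\gamma-1}/c_0\rceil.
$$
Since $\gamma<2$, there is $n_0=n_0(N,\mu)\geq T$ such that $n\geq24m$ whenever $n\geq n_0$.

Fix $n\geq n_0$, and pass to a subsequence with $u_j\to u$ weakly and a.e. Then $u$ solves \eqref{CCE}, and $D_p(u)\leq Cn$ by Fatou's lemma. Suppose that $u=0$. Take $a_j$ and $\rho_j$ from Lemma \ref{axis}. We may assume that $a_j\to a_0\in\overline\Omega$.

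Divide $\{\rho_j<|x-a_j|<\rho_j^{1/2}\}$ into $m$ concentric annuli with the same ratio of radii. On one of them, say
$$
A_j=\{t_je^{-\ell_j}<|x-a_j|<t_je^{\ell_j}\},\qquad\ell_j=\frac1{4m}\log\frac1{\rho_j},
$$
we have $\int_{A_j}V_j^{N/2}\leq c_0n$. Define the Lipschitz weight
$$
\omega(x)=\exp\left(\frac n4\Big(\ell_j-\Big|\log\frac{|x-a_j|}{t_j}\Big|\Big)_+\right)-1,
$$
which vanishes outside $A_j$. Since $a_j\in\ca$, the set $A_j$ is invariant under $g_n$, the function $\omega u_j$ lies in $H_n$, and $r\leq|x-a_j|$. In particular $|\nabla\omega|\leq\frac n{4r}(1+\omega)$. By Lemma \ref{sym}, for large $j$,
$$
\int|\nabla\omega|^2u_j^2\leq\frac18\|u_j\|^2+\frac18\|\omega u_j\|^2,\qquad
\int V_j\omega^2u_j^2\leq\frac14\|\omega u_j\|^2,
$$
$$
\lambda\int\omega^2u_j^2\leq\lambda\rho_j\int\frac{\omega^2u_j^2}{r^2}\leq\frac18\|\omega u_j\|^2.
$$
Testing the equation for $u_j$ with $\omega^2u_j$ gives
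$$
\|\omega u_j\|^2=\int\left(|\nabla\omega|^2+\lambda\omega^2+V_j\omega^2\right)u_j^2.
$$
It follows that $\|\omega u_j\|^2\leq\frac14\|u_j\|^2$, and then that
$$
\int\omega^2\left(|\nabla u_j|^2+\frac{u_j^2}{r^2}+V_ju_j^2\right)\leq C\|u_j\|^2\leq K.
$$

Let $\kappa$ be given by Lemma \ref{Poh} at $a_0$. On $\{t_j\leq|x-a_j|\leq\kappa t_j\}$ we have $r\leq\kappa t_j$ and $\omega\geq\kappa^{-n/4}e^{n\ell_j/4}-1$. Since $\rho_j\leq t_j\to0$, Lemma \ref{Poh} and \eqref{mass} give, as $j\to\infty$,
$$
\lambda\sigma\rho_j^2\leq\lambda\int_{B_{t_j}(a_j)}u_j^2=O\big(e^{-n\ell_j/2}\big)=O\big(\rho_j^{\,n/(8m)}\big)=O(\rho_j^3).
$$
This is impossible, because $\lambda>0$ and $\rho_j\to0$. Hence $u\neq0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{EXS}(ii).}
Take $n_0$ from Proposition \ref{main}. Condition (H) holds by Lemma \ref{Hholds}, so that proposition provides the solution. \hfill$\Box$

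\section{Infinitely many solutions}

\noindent{\bf Proof of Theorem \ref{MUL}.}
The domain contains a circle $\{r=r_0,\ z=z_0\}$ with $r_0>0$. For large $n$ it therefore contains the torus $r_0\rr+(0,0,z_0)$. By \eqref{Hardy}, for large $n$ we also have $Q(u)\geq\frac12\|u\|^2$ on $H_n$, so that $Y_n=\{0\}$. The quotient in Lemma \ref{ring} is invariant under dilations and translations, and $Q\leq\|\cdot\|^2$. Hence the copy of $X$ carried by this torus satisfies (H).

Proposition \ref{main} gives a solution $u_n\in H_n\setminus\{0\}$ with $D_p(u_n)\leq Cn$. It changes sign, because $u_n\circ g_n=-u_n$. By \eqref{form} and Lemma \ref{pot} with $q=p$,
$$
\frac12\|u_n\|^2\leq Q(u_n)=\int V_{u_n}u_n^2\leq C\left(\frac{D_p(u_n)^\gamma}n\right)^{2/N}\|u_n\|^2.
$$
Thus $D_p(u_n)\geq cn^{1/\gamma}$. Since $J_p(u_n)=\frac{p-1}{2p}D_p(u_n)$, both energy bounds follow. The lower bound tends to infinity, so infinitely many of the $u_n$ are distinct. \hfill$\Box$

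\begin{Rem}
Sections 4 and 5 use the dimension only through \eqref{dim}. These conditions also hold for $N=5,6$ and $0<\mu<4$, so Theorem \ref{MUL} is valid in those cases as well.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ADV} A. Azzollini, P. d'Avenia \& G. Vaira, \emph{Generalized Schr\"odinger--Newton system in dimension $N\geq3$: critical case}, arXiv:1607.07322.

\bibitem{BL} A. Bahri \& P.-L. Lions, \emph{Morse index of some min-max critical points. I. Application to multiplicity results}, Comm. Pure Appl. Math., \textbf{41} (1988), 1027--1037.

\bibitem{BBF} P. Bartolo, V. Benci \& D. Fortunato, \emph{Abstract critical point theorems and applications to some nonlinear problems with ``strong'' resonance at infinity}, Nonlinear Anal., \textbf{7} (1983), 981--1012.

\bibitem{B} H. Brezis, \emph{Some of my favorite open problems}, Rend. Lincei Mat. Appl., \textbf{34} (2023), 307--335.

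\bibitem{BN} H. Brezis \& L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math., \textbf{36} (1983), 437--477.

\bibitem{CFP} A. Capozzi, D. Fortunato \& G. Palmieri, \emph{An existence result for nonlinear elliptic problems involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, \textbf{2} (1985), 463--470.

\bibitem{CW} W. Chen \& Z. Wang, \emph{Blowing-up solutions for the Choquard type Brezis--Nirenberg problem in dimension three}, arXiv:2407.06905.

\bibitem{CZ} W. Chen \& L. Zhang, \emph{Minimax growth and Morse indices for the critical Choquard equation on the sphere}, arXiv:2611.20709.

\bibitem{DS} G. Devillanova \& S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations, \textbf{7} (2002), 1257--1280.

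\bibitem{FMNP} A. J. Fern\'andez, M. Medina, S. L. N. Neves \& A. Pistoia, \emph{New solutions of the Brezis--Nirenberg problem in dimension three}, arXiv:2612.30800.

\bibitem{FJ} D. Fortunato \& E. Jannelli, \emph{Infinitely many solutions for some nonlinear elliptic problems in symmetrical domains}, Proc. Roy. Soc. Edinburgh Sect. A, \textbf{105} (1987), 205--213.

\bibitem{GY} F. Gao \& M. Yang, \emph{On the Brezis--Nirenberg type critical problem for nonlinear Choquard equation}, arXiv:1604.00826; Sci. China Math., \textbf{61} (2018), 1219--1242. Statement numbers refer to the arXiv version.

\bibitem{G} J. Gao, \emph{Existence and asymptotics for the upper critical Choquard equation in dimension three}, arXiv:2603.24089.

\bibitem{GR} F. Gazzola \& B. Ruf, \emph{Lower-order perturbations of critical growth nonlinearities in semilinear elliptic equations}, Adv. Differential Equations, \textbf{2} (1997), 555--572.

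\bibitem{GS} M. Ghimenti \& J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal., \textbf{271} (2016), 107--135.

\bibitem{HLWW} R. He, X. Liu, J. Wei \& Y. Wu, \emph{A refined blow-up analysis of the Brezis--Nirenberg equation and its application: the one-bubble case for $N\geq4$}, arXiv:2607.11132.

\bibitem{LL} E. Lieb \& M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, RI, 2001.

\bibitem{RS} M. Reed \& B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{SWY} L. Sun, J. Wei \& W. Yang, \emph{On Brezis' first open problem: a complete solution}, arXiv:2503.06904.

\bibitem{T} K. Tanaka, \emph{Morse indices at critical points related to the symmetric mountain pass theorem and applications}, Comm. Partial Differential Equations, \textbf{14} (1989), 99--128.

\end{thebibliography}
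\end{document}
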